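\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=3pt,topsep=5pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\repdim}{rep.dim}
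\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\stHom}{\underline{\Hom}}
\newcommand{\perpA}{{}^{\perp}A}
\newcommand{\len}{\ell_R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[Rigid modules over Igusa--Todorov algebras]
{Rigid modules and the sharp Auslander--Reiten test for Igusa--Todorov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n$-Igusa--Todorov Artin algebra whose witness has $t$ nonprojective indecomposable summands up to isomorphism. We show that a module $M$ is projective if $\Ext_A^i(M,A)=0$ for $1\leq i\leq n+2t+1$ and $\Ext_A^q(M,M)=0$ for $1\leq q\leq 2t$. Both ranges are optimal for all $n\geq0$ and $t\geq1$. A nonprojective rigid module in $\perpA$ has nonzero self-extensions in at least $m$ of the first $2tm$ degrees, which is also optimal. If the witness has a lifting property, we prove more. A rigid module is then Gorenstein projective as soon as a bounded number of the groups $\Ext_A^i(M,A)$ vanish, and such a module satisfies Auslander's condition on vanishing of cohomology, with a bound on gaps. This applies to algebras of representation dimension at most three and to algebras with radical cube zero, where both conclusions fail without rigidity.
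\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an Artin algebra over a commutative Artinian ring $R$. By a module we mean a finitely generated left module, and $\add V$ consists of the direct summands of the finite powers of a module $V$. Put
\[
\perpA=\{M\mid \Ext_A^i(M,A)=0\text{ for all }i>0\}.
\]
A module $M$ is \emph{rigid} if $\Ext_A^1(M,M)=0$. The algebra $A$ satisfies the Auslander--Reiten conjecture (ARC) \cite{AR} if
\begin{equation}\label{eq:ARC}
M\in\perpA\ \text{ and }\ \Ext_A^q(M,M)=0\text{ for all }q>0
\quad\Longrightarrow\quad M\text{ is projective}.
\end{equation}
A module $M$ satisfies \emph{Auslander's condition} if there is an integer $b$ such that, for every module $N$, the vanishing of $\Ext_A^q(M,N)$ for $q\gg0$ implies its vanishing for all $q>b$. Christensen and Holm \cite{CH} proved that if all $A$-modules satisfy this condition, then ARC holds for $A$ and every module in $\perpA$ is Gorenstein projective.

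None of these properties is expected for an arbitrary algebra. A recent preprint of OpenAI \cite{OpenAI} presents a counterexample to ARC, and the neighbouring statements already fail when the radical has cube zero. Schulz \cite{Schulz} found nonprojective modules over self-injective algebras whose self-extensions vanish in all large degrees. Auslander's condition fails by examples of Jorgensen and \c{S}ega \cite{JS1} and Smal\o{} \cite{Smalo}. Modules in $\perpA$ that are not Gorenstein projective were constructed by Jorgensen and \c{S}ega \cite{JS2} and by Ringel and Zhang \cite{RZ1}. Recent positive results on ARC concern local algebras with radical cube zero \cite{RZ2}, split algebras with radical cube zero \cite{ZZ2}, quantum complete intersections \cite{Xia1}, and algebras whose syzygies have recurring summands \cite{Xia2}.

Our starting point is the theorem of Zhang and Zhou \cite{ZZ1} on Igusa--Todorov algebras. This class was defined by Wei \cite{Wei}, following \cite{IT}. The algebra $A$ is \emph{$n$-Igusa--Todorov with witness $V$} if every $n$th syzygy $X$ is the end term of an exact sequence
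\begin{equation}\label{eq:witness}
0\longrightarrow K\xrightarrow{\ \sigma\ }L\xrightarrow{\ p\ }X\longrightarrow0,
\qquad K,L\in\add V.
\end{equation}
Let $t(V)$ count the nonprojective indecomposable summands of $V$ up to isomorphism. Zhang and Zhou \cite[Theorem~I]{ZZ1} showed that a module $M\in\perpA$ is projective if $\Ext_A^q(M,M)=0$ for $1\leq q\leq2t(V)+1$. Their test involves all the groups $\Ext_A^i(M,A)$, and they leave its optimality open. We make the test finite in both variables and determine the exact ranges.

\begin{mainthm}[see Theorem~\ref{thm:sharp} and Examples~\ref{ex:cycle} and~\ref{ex:line}]\label{main:sharp}
Let $A$ be an $n$-Igusa--Todorov Artin algebra with witness $V$, let $t=t(V)$, and let $M$ be a module.
\begin{enumerate}
\item The module $M$ is projective if
\[
\Ext_A^i(M,A)=0\quad(1\leq i\leq n+2t+1)
\qquad\text{and}\qquad
\Ext_A^q(M,M)=0\quad(1\leq q\leq 2t).
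\]
\item If $M\in\perpA$ is rigid and nonprojective, then for every $m\geq1$ the group $\Ext_A^q(M,M)$ is nonzero for at least $m$ values of $q$ with $1\leq q\leq2tm$.
\end{enumerate}
For all $n\geq0$ and $t,m\geq1$, none of the numbers $n+2t+1$, $2t$ and $2tm$ can be lowered.
\end{mainthm}

By part (2), the self-extension hypothesis in \eqref{eq:ARC} is needed only in degree one and in large degrees. Thus a nonzero first self-extension is the only possible source of examples like those of Schulz over an Igusa--Todorov algebra.

This suggests asking whether rigidity also excludes the other counterexamples above. We call a witness \emph{proper} if the sequences \eqref{eq:witness} can be chosen so that every morphism $L\to X$ factors through $p$.

\begin{mainthm}[see Theorems~\ref{thm:gap} and~\ref{thm:GP}]\label{main:AC}
Let $A$ be an Igusa--Todorov Artin algebra with a proper witness.
\begin{enumerate}
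\item For every module $N$ there is an integer $c(N)$ with the following property. If $M\in\perpA$ is rigid and $\Ext_A^q(M,N)=0$ for $c(N)$ consecutive positive values of $q$, then $\Ext_A^q(M,N)=0$ for all $q>0$.
\item There is an integer $c$ such that every rigid module $M$ with $\Ext_A^i(M,A)=0$ for $1\leq i\leq c$ is Gorenstein projective.
\end{enumerate}
\end{mainthm}

In particular, rigid modules in $\perpA$ satisfy Auslander's condition with $b=0$. For these algebras, ARC follows from the single case $N=\Omega M$ of part (1). Proper witnesses exist for all the classes to which the theorem of Zhang and Zhou is applied in \cite{ZZ1}.

\begin{mainthm}[see Propositions~\ref{prop:repdim} and~\ref{prop:radical}]\label{main:app}
The conclusions of Theorem~\ref{main:AC} hold if $A$ is syzygy-finite, if $\repdim A\leq3$, or if the radical $J$ of $A$ satisfies $J^{2m+1}=0$ with $A/J^m$ of finite representation type for some $m\geq1$. In particular, they hold whenever $J^3=0$.
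\end{mainthm}

We do not know whether properness can be omitted from Theorem~\ref{main:AC}, and our proof gives no explicit values for its constants; see Remark~\ref{rem:limits}.

The proof of Theorem~\ref{main:sharp} uses two ideas from \cite{ZZ1}. The first is a triangular matrix of lengths whose rank is at most $t$. The second is that a presentation which is stably zero forces the next syzygy into $\add V$. In \cite{ZZ1} these give two separate counts. We place both kinds of syzygies in one matrix, formed from stable Hom groups, and select a maximal triangular submatrix. The result is a covering statement: $t$ translates of the set of self-extension degrees meet every pair of consecutive integers.

Theorem~\ref{main:AC} requires a different method. A proper presentation of a rigid module is a two-term presilting complex over the endomorphism algebra of $V$. The perpendicular category of such a complex has a bounded number of simple objects, as is known from $\tau$-tilting theory \cite{Jasso,BST}. From this we derive a finiteness principle, which appears to be new: perpendicularity of a two-term presilting complex to a given class of modules can be tested on a finite subclass, independent of the complex.

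Section~\ref{sec:prelim} contains the definitions and three lemmas on syzygies and presentations. Theorem~\ref{main:sharp} is proved in Section~\ref{sec:sharp} and Theorem~\ref{main:AC} in Section~\ref{sec:AC}. Section~\ref{sec:app} contains the proof of Theorem~\ref{main:app} and the examples.

Syzygies $\Omega^iX$ are taken in minimal projective resolutions, with $\Omega^0X=X$. The quotient of $\Hom_A(X,N)$ by the morphisms factoring through a projective module is denoted by $\stHom_A(X,N)$. We write $\len$ for length over $R$, $D$ for the standard duality, and $M^*=\Hom_A(M,A)$. Morphisms are composed from right to left.

\section{Preliminaries}\label{sec:prelim}

We begin with Wei's definition \cite{Wei} and the refinement used in Theorem~\ref{main:AC}.

\begin{defn}\label{def:IT}
An exact sequence \eqref{eq:witness} is called a \emph{$V$-presentation} of $X$. It is \emph{proper} if every morphism $L\to X$ factors through $p$. For $n\geq0$, the module $V$ is an \emph{$n$-Igusa--Todorov witness} if $\Omega^nN$ has a $V$-presentation for every module $N$. The witness is \emph{proper} if each $\Omega^nN$ has a proper $V$-presentation.
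\end{defn}

If $A$ is syzygy-finite, that is, if all $n$th syzygies lie in $\add V$ for some $n$ and $V$, then $V$ is a proper witness: take $K=0$ and $p=1_X$.

The next lemma is the usual dimension shifting. We keep track of the degrees because the exact ranges matter.

\begin{lem}\label{lem:shift}
Let $M$ and $N$ be modules, and assume that $\Ext_A^i(M,A)=0$ for $1\leq i\leq a$.
\begin{enumerate}
\item $\Ext_A^q(M,\Omega^jN)\simeq\Ext_A^{q-j}(M,N)$ for $0\leq j<q\leq a$.
\item $\Ext_A^1(\Omega^iM,\Omega^jM)\simeq\Ext_A^{i-j+1}(M,M)$ for $0\leq j\leq i<a$.
\item $\stHom_A(\Omega^iM,\Omega^jM)$ is a quotient of $\Ext_A^{i-j}(M,M)$ for $0\leq j<i\leq a$.
\item If $\pd_AM\leq a$, then $M$ is projective.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\geq1$, apply $\Hom_A(M,-)$ to the projective cover sequence $0\to\Omega^jN\to P\to\Omega^{j-1}N\to0$. Both $\Ext_A^{q-1}(M,P)$ and $\Ext_A^q(M,P)$ vanish, so $\Ext_A^q(M,\Omega^jN)\simeq\Ext_A^{q-1}(M,\Omega^{j-1}N)$. Induction on $j$ gives (1).

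Part (2) follows from (1), since $\Ext_A^1(\Omega^iM,-)\simeq\Ext_A^{i+1}(M,-)$. For $i\geq1$, the group $\Ext_A^i(M,N)$ is the quotient of $\Hom_A(\Omega^iM,N)$ by the morphisms that extend to the projective cover of $\Omega^{i-1}M$. It therefore maps onto $\stHom_A(\Omega^iM,N)$, and (3) also follows from (1).

Finally, if $\pd_AM=d$ with $0<d<\infty$, then $\Omega^dM$ is projective and $\Ext_A^d(M,\Omega^dM)\neq0$. Hence $d>a$, which proves (4).
\end{proof}

Part (2) of the following lemma is \cite[Lemma~2.5]{ZZ1}.

\begin{lem}\label{lem:presentation}
Let $0\to K\xrightarrow{\sigma}L\xrightarrow{p}X\to0$ be exact.
\begin{enumerate}
\item If $\Ext_A^1(X,N\oplus A)=0$, then
\[
\len\stHom_A(L,N)-\len\stHom_A(K,N)
=\len\im\bigl(\stHom_A(X,N)\xrightarrow{p^*}\stHom_A(L,N)\bigr).
\]
\item If $p$ factors through a projective module, then $\Omega X\in\add(K\oplus A)$.
\end{enumerate}
\end{lem}

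\begin{proof}
For (1), we check that the complex
\[
\stHom_A(X,N)\longrightarrow\stHom_A(L,N)\longrightarrow\stHom_A(K,N)\longrightarrow0
\]
is exact. Every morphism $K\to N$ extends to $L$ because $\Ext_A^1(X,N)=0$. Now let $f\colon L\to N$ satisfy $f\sigma=\beta\alpha$, where $\alpha\colon K\to P$ and $P$ is projective. Since $\Ext_A^1(X,P)=0$, we have $\alpha=\alpha'\sigma$ for some $\alpha'\colon L\to P$. Then $f-\beta\alpha'$ has the same stable class as $f$ and factors through $p$.

For (2), let $F$ be the pullback of $p$ and the projective cover $P\to X$. The sequence $0\to K\to F\to P\to0$ splits. The sequence $0\to\Omega X\to F\to L\to0$ splits too, since $p$ lifts to $P$. Thus $\Omega X\oplus L\simeq K\oplus P$.
\end{proof}

Properness is used only through the next observation.

\begin{lem}\label{lem:proper}
If \eqref{eq:witness} is a proper presentation of a rigid module $X$, then
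\[
\Hom_A(K,L)=\sigma\End_A(K)+\End_A(L)\,\sigma.
\]
\end{lem}

\begin{proof}
Let $f\colon K\to L$. Rigidity gives $g\colon L\to X$ with $pf=g\sigma$, and properness gives $v\in\End_A(L)$ with $g=pv$. Then $p(f-v\sigma)=0$, so $f-v\sigma=\sigma u$ for some $u\in\End_A(K)$.
\end{proof}

\section{The sharp self-extension test}\label{sec:sharp}

This section proves Theorem~\ref{main:sharp}, for arbitrary witnesses. Put
\[
E(M)=\{q\geq0\mid\Ext_A^q(M,M)\neq0\}.
\]
This set contains $0$ whenever $M\neq0$. For a set $B$ of integers, $B+E(M)$ denotes the set of sums $j+q$ with $j\in B$ and $q\in E(M)$.

\begin{prop}[A covering by translates]\label{prop:cover}
Let $M$ be a nonprojective rigid module, let $V$ be a module, let $n\geq0$, and let $h$ be a nonnegative integer or $\infty$. Assume that
\[
\Ext_A^i(M,A)=0\quad(1\leq i\leq n+h+1),
\]
and that $\Omega^{n+i}M$ has a $V$-presentation for every integer $0\leq i\leq h$. Then there is a set $B$ of at most $t(V)$ nonnegative integers such that
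\begin{equation}\label{eq:cover}
\{i,i+1\}\cap\bigl(B+E(M)\bigr)\neq\varnothing
\quad\text{for every integer }0\leq i\leq h.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $A\in\add V$, as this does not affect $t=t(V)$. Write $X_i=\Omega^{n+i}M$ for the integers $0\leq i\leq h+1$. These modules are nonprojective by Lemma~\ref{lem:shift}(4), and $\Ext_A^1(X_i,A)=0$ for $i\leq h$.

We fix $V$-presentations
\[
0\longrightarrow K_i\longrightarrow L_i\xrightarrow{p_i}X_i\longrightarrow0
\]
as follows. Let $I_0$ be the set of indices $i\leq h+1$ with $X_i\in\add V$. For $i\in I_0$, take $K_i=0$ and $p_i=1_{X_i}$. For the remaining $i\leq h$, take any $V$-presentation, and let $I_1$ consist of those remaining indices for which $p_i$ does not factor through a projective module. Put $I=I_0\cup I_1$. By Lemma~\ref{lem:presentation}(2),
\begin{equation}\label{eq:next}
i\leq h\ \text{ and }\ i\notin I\quad\Longrightarrow\quad i+1\in I_0.
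\end{equation}
For $i,j\in I$, define
\[
d_{ij}=\len\stHom_A(L_i,X_j)-\len\stHom_A(K_i,X_j).
\]

\smallskip
\noindent\textbf{The diagonal.}
We claim that $d_{ii}>0$ for all $i\in I$. If $i\in I_0$, then $d_{ii}=\len\stHom_A(X_i,X_i)$, which is positive because $X_i$ is nonprojective. If $i\in I_1$, then $X_i$ is rigid by Lemma~\ref{lem:shift}(2), so Lemma~\ref{lem:presentation}(1) applies with $N=X_i$. The image occurring there contains the nonzero class of $p_i$.

\smallskip
\noindent\textbf{The entries below the diagonal.}
Let $i>j$ lie in $I$, and suppose that $d_{ij}\neq0$. We claim that
\begin{equation}\label{eq:below}
i-j\in E(M)\ \text{ if }i\in I_0,
\qquad
\{i-j,\,i-j+1\}\cap E(M)\neq\varnothing\ \text{ if }i\in I_1.
\end{equation}
In the first case, $d_{ij}=\len\stHom_A(X_i,X_j)$, and Lemma~\ref{lem:shift}(3) gives the claim. In the second case, suppose that neither number lies in $E(M)$. Parts (2) and (3) of Lemma~\ref{lem:shift} give $\Ext_A^1(X_i,X_j)=0$ and $\stHom_A(X_i,X_j)=0$. Then $d_{ij}=0$ by Lemma~\ref{lem:presentation}(1), a contradiction.

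\smallskip
\noindent\textbf{The set $B$.}
Run through $I$ in increasing order, and put $i$ into $B$ exactly when $d_{ij}=0$ for all $j<i$ already in $B$. For each finite subset $B'\subseteq B$, the matrix $(d_{ij})_{i,j\in B'}$ is triangular with nonzero diagonal, so it has rank $|B'|$ over $\mathbb Q$.

Let $U_1,\dots,U_t$ be the nonprojective indecomposable summands of $V$ up to isomorphism. Let $m_{i\alpha}$ be the multiplicity of $U_\alpha$ in $L_i$ minus its multiplicity in $K_i$. Then
\[
d_{ij}=\sum_{\alpha=1}^t m_{i\alpha}\,\len\stHom_A(U_\alpha,X_j),
\]
so the same matrix has rank at most $t$. Hence $|B|\leq t$.

\smallskip
\noindent\textbf{The covering.}
An index $i\in I$ either lies in $B$ or satisfies $d_{ij}\neq0$ for some $j\in B$ with $j<i$. Since $0\in E(M)$, it follows from \eqref{eq:below} that $I_0\subseteq B+E(M)$ and that \eqref{eq:cover} holds for $i\in I_1$. The indices outside $I$ are then covered by \eqref{eq:next}.
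\end{proof}

Counting the elements of this covering gives the first main result. Part (2) is slightly stronger than stated in the introduction.

\begin{thm}[Sharp self-extension test]\label{thm:sharp}
Let $A$ be an $n$-Igusa--Todorov Artin algebra with witness $V$, let $t=t(V)$, and let $M$ be a module.
\begin{enumerate}
\item If $\Ext_A^i(M,A)=0$ for $1\leq i\leq n+2t+1$ and $\Ext_A^q(M,M)=0$ for $1\leq q\leq2t$, then $M$ is projective.
\item Let $m\geq1$. If $M$ is rigid and nonprojective, and $\Ext_A^i(M,A)=0$ for $1\leq i\leq n+2tm+1$, then $E(M)$ contains at least $m$ of the integers $1,\dots,2tm$.
\item If $M\in\perpA$ is rigid and $\Ext_A^q(M,M)$ vanishes on arbitrarily long intervals of positive integers $q$, then $M$ is projective.
\end{enumerate}
\end{thm}

\begin{proof}
Each module $\Omega^{n+i}M=\Omega^n(\Omega^iM)$ has a $V$-presentation.

We first prove (2). Apply Proposition~\ref{prop:cover} with $h=2tm$. If $0\in B$, then $B+E(M)$ meets each of the disjoint sets
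\[
\{0\},\ \{1,2\},\ \{3,4\},\ \dots,\ \{h-1,h\}.
\]
If $0\notin B$, we use instead that it meets each of the disjoint sets
\[
\{0,1\},\ \{2,3\},\ \dots,\ \{h,h+1\}.
\]
In both cases we obtain $tm+1$ distinct sums $j+q$ with $j\in B$, $q\in E(M)$ and $q\leq h$. Writing $s=|E(M)\cap\{1,\dots,h\}|$, we conclude that $tm+1\leq t(s+1)$. Hence $s\geq m$.

If $t\geq1$, the module in (1) is rigid, and (1) follows from (2) with $m=1$. If $t=0$, then $V$ is projective and $\pd_AM\leq n+1$, so Lemma~\ref{lem:shift}(4) applies.

For (3), suppose that $M$ is nonprojective, and apply Proposition~\ref{prop:cover} with $h=\infty$. Let $b$ be the largest element of $B$. For every $i>b$, \eqref{eq:cover} shows that $E(M)$ meets $\{i-b,\dots,i+1\}$. Thus the self-extensions of $M$ cannot vanish in $b+2$ consecutive positive degrees.
\end{proof}

Since the range for $\Ext_A^i(M,A)$ is now finite, the theorem also gives a finite test for self-injectivity.

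\begin{cor}\label{cor:injective}
Let $A$, $n$ and $t$ be as in Theorem~\ref{thm:sharp}. If $\Ext_A^i(DA,A)=0$ for $1\leq i\leq n+2t+1$, then $A$ is self-injective.
\end{cor}

\begin{proof}
The injective module $DA$ has no self-extensions in positive degrees, so it is projective by Theorem~\ref{thm:sharp}(1).
\end{proof}

\section{Auslander's condition for rigid modules}\label{sec:AC}

This section proves Theorem~\ref{main:AC}. We first work over an arbitrary Artin $R$-algebra $\Gamma$ with $r$ simple modules up to isomorphism. The Grothendieck group $K_0$ of its module category is free of rank $r$.

Let $\sigma\colon P_1\to P_0$ be a morphism of projective $\Gamma$-modules. For a $\Gamma$-module $Y$, write
\[
\sigma_Y\colon\Hom_\Gamma(P_0,Y)\longrightarrow\Hom_\Gamma(P_1,Y)
\]
for the induced map, and set
\[
\theta_\sigma(Y)=\len\Hom_\Gamma(P_0,Y)-\len\Hom_\Gamma(P_1,Y).
\]
Then $\theta_\sigma$ is a linear form on $K_0$. Define
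\[
\cT(\sigma)=\{Y\mid\sigma_Y\text{ is surjective}\},
\qquad
\cW(\sigma)=\{Y\mid\sigma_Y\text{ is bijective}\}.
\]
The functors $\Hom_\Gamma(P_i,-)$ are exact, so the snake lemma gives the following facts.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item Surjectivity of $\sigma_Y$ passes to quotients of $Y$, and injectivity passes to submodules. Hence, for a submodule $Y'$ of a module in $\cW(\sigma)$, the conditions $Y'\in\cW(\sigma)$, $Y'\in\cT(\sigma)$ and $\theta_\sigma(Y')=0$ are equivalent.
\item If two terms of a short exact sequence lie in $\cW(\sigma)$, so does the third.
\item The kernel of an epimorphism from a module in $\cT(\sigma)$ to a module in $\cW(\sigma)$ lies in $\cT(\sigma)$.
\end{enumerate}
By (W1) and (W2), the subcategory $\cW(\sigma)$ is \emph{wide}, that is, closed under kernels, cokernels and extensions. A wide subcategory is abelian, and each of its objects has a finite filtration by its simple objects.

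We call $\sigma$ \emph{presilting} if
\[
\Hom_\Gamma(P_1,P_0)=\sigma\End_\Gamma(P_1)+\End_\Gamma(P_0)\,\sigma.
\]
This says that $\sigma$ is a two-term presilting complex in the sense of \cite{AIR}. For algebras over a field, the next lemma is known from work of Jasso \cite{Jasso} and of Br\"ustle, Smith and Treffinger \cite[Theorem~3.14]{BST}; see also Yurikusa \cite{Yurikusa}. We need it for Artin algebras, and we give a direct proof based on the construction of Bongartz \cite{Bongartz}.

\begin{lem}\label{lem:simples}
If $\sigma$ is presilting, then $\cW(\sigma)$ has at most $r$ simple objects up to isomorphism.
\end{lem}

\begin{proof}
Abbreviate $\cT=\cT(\sigma)$ and $\cW=\cW(\sigma)$. Choose generators $f_1,\dots,f_a$ of the $R$-module $\Hom_\Gamma(P_1,\Gamma)$, and let $f\colon P_1^a\to\Gamma$ have these components. Put
\[
\rho=(\sigma^{\oplus a},f)\colon P_1^a\longrightarrow P_0^a\oplus\Gamma,
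\qquad Z=\Coker\rho.
\]
The map $\rho_Y$ is surjective for every $Y\in\cT$, because $\sigma_Y$ is.

We show that $Z\in\cT$. Lift a given morphism $P_1\to Z$ to $(g',g'')\colon P_1\to P_0^a\oplus\Gamma$. Since $\sigma$ is presilting, $g'=\sigma^{\oplus a}u+v\sigma$ for some $u\colon P_1\to P_1^a$ and $v\colon P_0\to P_0^a$. By the choice of $f$, we have $g''-fu=fw$, where $w\colon P_1\to P_1^a$ is a column of scalars from $R$. The same column defines $w'\colon P_0\to P_0^a$ with $\sigma^{\oplus a}w=w'\sigma$. Therefore
\[
(g',g'')-\rho(u+w)=\bigl((v-w')\sigma,\,0\bigr),
\]
and the given morphism factors through $\sigma$.

Let $S$ be a simple object of $\cW$. Then
\[
\len\Hom_\Gamma(Z,S)=\theta_\rho(S)=a\,\theta_\sigma(S)+\len S>0.
\]
Choose an indecomposable summand $Z_S$ of $Z$ and a nonzero morphism $\varphi\colon Z_S\to S$. The module $Z_S$ lies in $\cT$, and its minimal projective presentation $\rho(S)$ is a direct summand of $\rho$. Hence $\rho(S)_Y$ is surjective for $Y\in\cT$, which gives
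\begin{equation}\label{eq:linear}
\len\Hom_\Gamma(Z_S,Y)=\theta_{\rho(S)}(Y)\quad(Y\in\cT).
\end{equation}
In particular, $\Hom_\Gamma(Z_S,-)$ preserves short exact sequences with all terms in $\cT$.

Suppose that $\psi\colon Z_S\to S'$ is nonzero, where $S'\not\simeq S$ is another simple object of $\cW$. By (W1), the image of $(\varphi,\psi)\colon Z_S\to S\oplus S'$ is a subobject in $\cW$. Both its projections are nonzero, so it equals $S\oplus S'$. The kernel of $(\varphi,\psi)$ lies in $\cT$ by (W3). Consequently $(\varphi,0)$ lifts to an endomorphism $e$ of $Z_S$ with $\varphi e=\varphi$ and $\psi e=0$. Such an $e$ is neither nilpotent nor invertible, which contradicts Fitting's lemma.

By \eqref{eq:linear}, the form $\theta_{\rho(S)}$ is thus positive on $S$ and zero on all other simple objects of $\cW$. The classes of these objects are therefore linearly independent in $K_0$.
\end{proof}

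The bound in Lemma~\ref{lem:simples} does not depend on $\sigma$. This uniformity yields the main tool of the section.

\begin{prop}[Finite test sets]\label{prop:test}
Every class $\cY$ of $\Gamma$-modules contains a finite subset $\cY_0$ such that, for all presilting morphisms $\sigma$,
\[
\cY_0\subseteq\cW(\sigma)\quad\Longrightarrow\quad\cY\subseteq\cW(\sigma).
\]
\end{prop}

\begin{proof}
If not, we can choose recursively presilting morphisms $\sigma_i$ and modules $Y_i\in\cY$, for $i\geq1$, such that
\begin{equation}\label{eq:ladder}
Y_1,\dots,Y_{i-1}\in\cW(\sigma_i),\qquad Y_i\notin\cW(\sigma_i).
\end{equation}
Fix a nonprincipal ultrafilter on the positive integers. We say that a statement holds \emph{for almost all $i$} if it holds on a member of this ultrafilter. Let
\[
\cW_\infty=\{Y\mid Y\in\cW(\sigma_i)\text{ for almost all }i\}.
\]
This is a wide subcategory, and it contains every $Y_j$ by \eqref{eq:ladder}.

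We claim that a simple object $S$ of $\cW_\infty$ is simple in $\cW(\sigma_i)$ for almost all $i$. The nonzero submodules of $S$ other than $S$ have only finitely many classes in $K_0$. Choose such submodules $S_1,\dots,S_k$ representing all these classes. None of them lies in $\cW_\infty$. For almost all $i$, we therefore have $S\in\cW(\sigma_i)$ and $S_1,\dots,S_k\notin\cW(\sigma_i)$. For such an $i$, (W1) shows that $\theta_{\sigma_i}$ is nonzero on $S_1,\dots,S_k$, and hence on every submodule of $S$ other than $0$ and $S$. This proves the claim.

If $\cW_\infty$ had $r+1$ pairwise nonisomorphic simple objects, they would all be simple in $\cW(\sigma_i)$ for some common $i$, contrary to Lemma~\ref{lem:simples}. So $\cW_\infty$ has finitely many simple objects, and they all belong to $\cW(\sigma_i)$ for some $i$. Since $\cW(\sigma_i)$ is closed under extensions, it contains $\cW_\infty$. In particular it contains $Y_i$, which contradicts \eqref{eq:ladder}.
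\end{proof}

We now return to $A$ and translate this into a statement on Ext groups.

\begin{prop}\label{prop:ext-test}
Let $V$ be an $A$-module, and let $\mathcal P$ be a class of pairs $(q,N)$, where $q\geq1$ and $N$ is an $A$-module. There is a finite subset $\mathcal P_0\subseteq\mathcal P$ with the following property. Let $X$ be a rigid module with a proper $V$-presentation, and suppose that
\[
\Ext_A^q(X,N)=0=\Ext_A^{q+1}(X,N)\quad\text{for all }(q,N)\in\mathcal P_0.
\]
Then $\Ext_A^{q+1}(X,N)=0$ whenever both $(q,N)$ and $(q+1,N)$ belong to $\mathcal P$.
\end{prop}

\begin{proof}
Let $\Gamma=\End_A(V)^{\mathrm{op}}$. Apply Proposition~\ref{prop:test} to the class $\cY$ of $\Gamma$-modules $\Ext_A^q(V,N)$ with $(q,N)\in\mathcal P$, and let $\mathcal P_0$ be a finite set of pairs giving $\cY_0$.

Take a proper presentation \eqref{eq:witness} of $X$. The functor $\Hom_A(V,-)$ is an equivalence from $\add V$ to the category of projective $\Gamma$-modules. By Lemma~\ref{lem:proper}, the morphism $\widetilde\sigma=\Hom_A(V,\sigma)$ is presilting. Yoneda's lemma gives isomorphisms
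\[
\Hom_\Gamma\bigl(\Hom_A(V,U),\Ext_A^q(V,N)\bigr)\simeq\Ext_A^q(U,N),
\]
natural in $U\in\add V$. Thus $\Ext_A^q(V,N)$ lies in $\cW(\widetilde\sigma)$ exactly when the middle map of the exact sequence
\[
\Ext_A^q(X,N)\longrightarrow\Ext_A^q(L,N)\xrightarrow{\Ext_A^q(\sigma,N)}\Ext_A^q(K,N)\longrightarrow\Ext_A^{q+1}(X,N)
\]
is bijective. By hypothesis this holds for all pairs in $\mathcal P_0$, so it holds for all pairs in $\mathcal P$. Finally, if $\Ext_A^q(\sigma,N)$ is surjective and $\Ext_A^{q+1}(\sigma,N)$ is injective, then $\Ext_A^{q+1}(X,N)=0$ by the long exact sequence.
\end{proof}

\begin{thm}[Bounded gaps]\label{thm:gap}
Let $A$ be an Igusa--Todorov Artin algebra with a proper witness, and let $N$ be a module. There is an integer $c(N)$ such that, for every rigid module $M\in\perpA$, the vanishing of $\Ext_A^q(M,N)$ for $c(N)$ consecutive positive values of $q$ implies its vanishing for all $q>0$.
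\end{thm}

\begin{proof}
Let $V$ be a proper $n$-Igusa--Todorov witness. Apply Proposition~\ref{prop:ext-test} to
\[
\mathcal P=\{(q,\Omega^jN)\mid q\geq1,\ j\geq0\}.
\]
Choose $e\geq1$ such that every pair in $\mathcal P_0$ has this form with $q,j\leq e$, and put $c(N)=n+2e+1$.

Let $M\in\perpA$ be rigid, and suppose that $\Ext_A^q(M,N)=0$ for $a<q\leq a+c(N)$, where $a\geq0$. Set $i=a+n+e$ and $X=\Omega^iM$. This module has a proper $V$-presentation, and it is rigid by Lemma~\ref{lem:shift}(2). For $1\leq q\leq e+1$ and $0\leq j\leq e$, we have $a<i+q-j\leq a+c(N)$. Lemma~\ref{lem:shift}(1) therefore gives
\[
\Ext_A^q(X,\Omega^jN)\simeq\Ext_A^{i+q-j}(M,N)=0.
\]
By Proposition~\ref{prop:ext-test}, $\Ext_A^{q+1}(X,\Omega^jN)=0$ for all $q\geq1$ and all $j\geq0$. Taking $j=i+1$, we obtain
\[
\Ext_A^q(M,N)\simeq\Ext_A^{q+i+1}(M,\Omega^{i+1}N)\simeq\Ext_A^{q+1}(X,\Omega^{i+1}N)=0
\]
for every $q\geq1$.
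\end{proof}

A module $M$ is \emph{Gorenstein projective} if $M\in\perpA$, the canonical map $M\to M^{**}$ is bijective, and $\Ext_{A^{\mathrm{op}}}^i(M^*,A)=0$ for all $i>0$. The second half of the next proof adapts the way in which Christensen and Holm \cite{CH} obtain Gorenstein projectivity from Auslander's condition.

\begin{thm}[Finite test for Gorenstein projectivity]\label{thm:GP}
Let $A$ be an Igusa--Todorov Artin algebra with a proper witness. There is an integer $c$ such that every rigid module $M$ with $\Ext_A^i(M,A)=0$ for $1\leq i\leq c$ is Gorenstein projective.
\end{thm}

\begin{proof}
Let $V$ be a proper $n$-Igusa--Todorov witness. Apply Proposition~\ref{prop:ext-test} to $\mathcal P=\{(q,A)\mid q\geq1\}$. Choose $e\geq1$ with $q\leq e$ for all pairs in $\mathcal P_0$, and put $c=n+e+1$.

Let $M$ be as in the statement. The module $X=\Omega^nM$ has a proper $V$-presentation, is rigid by Lemma~\ref{lem:shift}(2), and satisfies $\Ext_A^q(X,A)=0$ for $1\leq q\leq e+1$. Proposition~\ref{prop:ext-test} gives $\Ext_A^q(X,A)=0$ for all $q\geq2$. Hence $M\in\perpA$.

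For $q>j\geq0$, Lemma~\ref{lem:shift}(1) now gives
\[
\Ext_A^q(M,\Omega^jDA)\simeq\Ext_A^{q-j}(M,DA)=0.
\]
Theorem~\ref{thm:gap}, applied to each module $\Omega^jDA$, shows that $\Ext_A^1(M,\Omega^jDA)=0$ for every $j$. So $\Hom_A(M,-)$ preserves the exactness of the minimal projective resolution $Q_\bullet\to DA\to0$. Since $\Hom_A(M,Q_\bullet)\simeq M^*\otimes_AQ_\bullet$, it follows that $\Tor_i^A(M^*,DA)=0$ for $i>0$ and that the canonical map
\[
M^*\otimes_ADA\longrightarrow\Hom_A(M,DA)\simeq DM
\]
is bijective. The dual of this map is the canonical map $M\to M^{**}$, and $D\Tor_i^A(M^*,DA)\simeq\Ext_{A^{\mathrm{op}}}^i(M^*,A)$. Thus $M$ is Gorenstein projective.
\end{proof}

The same method applies to modules outside $\perpA$, provided that rigidity is imposed on their syzygies.

\begin{cor}\label{cor:AC}
Let $A$ be an Igusa--Todorov Artin algebra with a proper witness. If $\Omega^iM$ is rigid for all large $i$, then $M$ satisfies Auslander's condition.
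\end{cor}

\begin{proof}
Let $\mathcal P$ consist of all pairs $(q,N)$ such that $q\geq1$ and $\Ext_A^j(M,N)=0$ for $j\gg0$. As $\mathcal P_0$ is finite, there is an $i_0$ such that $X=\Omega^iM$ satisfies the hypotheses of Proposition~\ref{prop:ext-test} for all $i\geq i_0$. Taking $i=i_0$, we get $\Ext_A^j(M,N)=0$ for all such $N$ and all $j\geq i_0+2$.
\end{proof}

\begin{rem}\label{rem:limits}
Without properness, Lemma~\ref{lem:proper} is not available, and we have no bound on the number of simple objects of $\cW(\widetilde\sigma)$. We do not know whether every Igusa--Todorov algebra has a proper witness, or whether Theorems~\ref{thm:gap} and~\ref{thm:GP} hold without one. The constants in these theorems come from Proposition~\ref{prop:test}, whose proof is not effective. All our arguments use that a presentation has only two terms, so they do not decide ARC for algebras of representation dimension four.
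\end{rem}

\section{Applications}\label{sec:app}

We construct proper witnesses for two classes of algebras and then show that the bounds and hypotheses cannot be relaxed.

\subsection{Representation dimension at most three}

Following Auslander \cite{Auslander}, $\repdim A\leq3$ means that there is a module $G$ with $A\oplus DA\in\add G$ for which $\Gamma=\End_A(G)^{\mathrm{op}}$ has global dimension at most three. The presentations below are the standard ones attached to such a module.

\begin{prop}\label{prop:repdim}
If $\repdim A\leq3$, then $A$ has a proper $0$-Igusa--Todorov witness.
\end{prop}

\begin{proof}
Choose $G$ as above. For a module $X$, take a right $\add G$-approximation $p\colon L\to X$. It is surjective because $A\in\add G$, and every morphism $L\to X$ factors through it. Let $K$ be its kernel. An injective copresentation of $X$ exhibits $\Hom_A(G,X)$ as the kernel of a morphism of projective $\Gamma$-modules, so its projective dimension is at most one. The exact sequence
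\[
0\longrightarrow\Hom_A(G,K)\longrightarrow\Hom_A(G,L)\longrightarrow\Hom_A(G,X)\longrightarrow0
\]
then shows that $\Hom_A(G,K)$ is projective. Since $A\in\add G$, the functor $\Hom_A(G,-)$ is fully faithful, and hence $K\in\add G$.
\end{proof}

\subsection{A criterion using radical powers}

The next condition goes back to Dr\"axler and Happel \cite{DH}. The witness is the one in \cite[Proposition~4.2]{ZZ1}. To make the presentations proper, we use the largest submodule of $X$ annihilated by $J^m$ in place of the submodule $J^mX$ used there.

\begin{prop}\label{prop:radical}
Let $J=\rad A$ and $m\geq1$. Suppose that $J^{2m+1}=0$ and that every $A/J^m$-module lies in $\add V$ for some $A/J^m$-module $V$. Then $A\oplus V\oplus\Omega_AV$ is a proper $1$-Igusa--Todorov witness.
\end{prop}

\begin{proof}
A first syzygy $X$ embeds in the radical of a projective module, so $J^{2m}X=0$. Let
\[
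U=\{x\in X\mid J^mx=0\},\qquad Q=X/U.
\]
As $J^mX\subseteq U$, both $U$ and $Q$ are $A/J^m$-modules and lie in $\add V$. Lift a projective cover $P\to Q$ over $A$ to $g\colon P\to X$, and let $\iota\colon U\to X$ be the inclusion. We obtain an exact sequence
\[
0\longrightarrow\Omega_AQ\longrightarrow U\oplus P\xrightarrow{(\iota,\,g)}X\longrightarrow0
\]
with $\Omega_AQ\in\add\Omega_AV$. The image of any morphism $U\to X$ is annihilated by $J^m$, so the morphism factors through $\iota$. Any morphism $P\to X$ factors through $(\iota,g)$ because $P$ is projective. The presentation is therefore proper.
\end{proof}

Together with the observation after Definition~\ref{def:IT}, these propositions prove Theorem~\ref{main:app}. The case $m=1$ gives the following.

\begin{cor}\label{cor:cube}
Over an Artin algebra with radical cube zero, every rigid module in $\perpA$ is Gorenstein projective and satisfies Auslander's condition.
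\end{cor}

\subsection{Examples}

Let $k$ be a field. The first two examples prove the optimality asserted in Theorem~\ref{main:sharp}. Both are Nakayama algebras with radical square zero, so every indecomposable module is simple or projective. Fix $n\geq0$ and $t\geq1$.

\begin{exm}\label{ex:cycle}
Let $A$ be the path algebra over $k$ of an oriented cycle with $2t$ vertices, modulo all paths of length two. This algebra is self-injective. Its simple modules can be indexed by $\mathbb Z/2t$ so that $\Omega S_i\simeq S_{i+1}$. Put
\[
V=A\oplus S_0\oplus S_2\oplus\dots\oplus S_{2t-2}.
\]
For odd $i$, the projective cover sequence of $S_i$ is a $V$-presentation. Hence every module has a $V$-presentation, and $V$ is an $n$-Igusa--Todorov witness with $t(V)=t$.

The module $S_0$ is nonprojective and lies in $\perpA$, and $\Ext_A^q(S_0,S_0)\simeq\Hom_A(S_q,S_0)$ is nonzero exactly when $2t$ divides $q$. In particular, $S_0$ is rigid. Thus $2t$ cannot be lowered in Theorem~\ref{main:sharp}(1), and $2tm$ cannot be lowered in Theorem~\ref{main:sharp}(2).
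\end{exm}

\begin{exm}\label{ex:line}
Put $d=n+2t+1$. Let $A$ be the path algebra over $k$ of a linearly oriented quiver with $d+1$ vertices, modulo all paths of length two. Index its simple modules $S_0,\dots,S_d$ so that $S_0$ is projective and $\Omega S_i\simeq S_{i-1}$ for $i\geq1$. Every $n$th syzygy lies in $\add(A\oplus S_1\oplus\dots\oplus S_{2t+1})$. As in Example~\ref{ex:cycle},
\[
V=A\oplus S_2\oplus S_4\oplus\dots\oplus S_{2t}
\]
is an $n$-Igusa--Todorov witness with $t(V)=t$.

The module $S_d$ is injective and nonprojective, so it has no self-extensions in positive degrees. All indecomposable projective modules other than $S_0$ are injective. Therefore
\[
\Ext_A^i(S_d,A)\simeq\Ext_A^i(S_d,S_0)\simeq\Hom_A(S_{d-i},S_0)=0\quad(1\leq i<d).
\]
Thus $n+2t+1$ cannot be lowered in Theorem~\ref{main:sharp}(1). Since $DA$ is the sum of $S_d$ and a projective module, it cannot be lowered in Corollary~\ref{cor:injective} either.
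\end{exm}

Finally, known examples show that rigidity is needed, even when the radical has cube zero.

\begin{exm}\label{ex:nonrigid}
Let $A=k\langle x,y\rangle/(x^2,y^2,xy+\lambda yx)$, where $\lambda\in k^\times$ has infinite order, and let $M=A/A(x-y)$. The algebra $A$ is self-injective with radical cube zero. One has $\Ext_A^1(M,M)\simeq k$ and $\Ext_A^q(M,M)=0$ for $q\geq2$; see \cite{Schulz} and \cite[Section~4]{ZZ2}. Hence Theorem~\ref{main:sharp}(2) fails without rigidity, and so does Theorem~\ref{main:AC}(1), with $N=M$.

Ringel and Zhang \cite{RZ1} give a six-dimensional local algebra $A$ with radical cube zero and a module in $\perpA$ that is not Gorenstein projective. Hence Theorem~\ref{main:AC}(2) also fails without rigidity.
\end{exm}

\end{document}
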